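# Rational points of finite varieties from one determinant and Hensel's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Main Theorem 1 of Rojas (1998) makes two assertions about integer polynomial systems with finitely many complex roots. The first is that the integer roots can be listed in polynomial space. We give a short elementary proof of a stronger statement, using one explicit determinant and Newton's iteration modulo a prime power.

The second is that, under GRH, the existence of a rational root is in AM. Rojas later withdrew this and proved a P^(NP^NP) bound under an additional Galois hypothesis. Under that hypothesis we recover the bound AM. We do not prove the withdrawn, unrestricted assertion, which to our knowledge remains open.

## 1. Introduction

Let F = (f₁,…,f_m) be a system of polynomials in ℤ[x₁,…,x_n], and let Z ⊂ ℂⁿ be its zero set. The input lists the nonzero terms, with coefficients and exponents in binary. Its length is L ≥ max(n,m,2). Space bounds do not count the write-only output, which can be exponentially long. GRH means the Riemann hypothesis for Dedekind zeta functions.

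Main Theorem 1 of [R98] asserts that, when Z is finite:

1. the points of Z ∩ ℤⁿ can be found in PSPACE;
2. under GRH, detecting a point of Z ∩ ℚⁿ is in AM.

### What was known

**Assertion (1).** The proof in [R98] uses toric resultants, mixed subdivisions, a toric perturbation method, and Neff's parallel algorithm for approximating complex roots [N]. As noted there, the assertion also follows from general algorithms of real algebraic geometry [Re, BPR]. Rojas later extended it to rational roots; see [R01, §1.1].

Recent work places complex feasibility [AGS] and real feasibility [M, O] in the counting hierarchy. The last two papers contain short constructions of eliminating polynomials from a finite quotient algebra. Their main theorems concern decision problems over ℂ or ℝ, rather than integer points.

**Assertion (2).** The proof in [R98] is incorrect (see Section 4). The journal version says so in the footnote to [R01, Theorem 1.3]. It also says that the unrestricted problem is not known to lie in the polynomial hierarchy. The corrected theorem assumes:

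> **(H)** F has no rational root if and only if Z is empty or Gal(ℚ̄/ℚ) acts transitively on Z.

Under GRH and (H), it gives the bound P^(NP^NP). This is the best bound I know of in the literature.

### What is proved here

**Theorem A.** There is a deterministic polynomial-space algorithm that, given any F, outputs a finite list of rational roots of F. The list contains every rational root that is an isolated point of Z ∩ ℝⁿ.

In particular, if Z is finite, or merely Z ∩ ℝⁿ is finite, then Z ∩ ℚⁿ and Z ∩ ℤⁿ can be listed in polynomial space. For fixed n and densely encoded input, the algorithm is in NC².

Rational numbers are output as fractions, not necessarily in lowest terms.

**Theorem B.** Assume GRH, and consider systems with Z finite.

- **(a)** Deciding whether Z has at least two Galois orbits is in AM.
- **(b)** Under (H), deciding whether F has a rational root is in AM.
- **(c)** If only the "only if" half of (H) is assumed, the same question is decided by three nonadaptive queries to the problem in (a).

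These are promise problems, as in [R98, R01]. Part (c) is included because (H), as stated, excludes the case |Z| = 1.

Theorem A contains assertion (1) in full. It also gives the real zero-dimensional extension suggested at the end of [R98, §3], and, for dense input, NC² in place of the NC³ of [R98, Corollary 1]. Theorem B strengthens the corrected form of assertion (2). **For assertion (2) with no Galois hypothesis, I obtain only the unconditional PSPACE bound of Theorem A.**

### What is new, and what is borrowed

The main contribution is the simplicity of the proof of Theorem A. It needs no theory of resultants, quotient algebra, Gröbner basis, generic choice, root separation bound or numerical root finder. Multiple roots and overdetermined systems need no separate construction. It imports only textbook facts about parallel integer arithmetic and determinants. It does not recover the mixed-volume running times of [R98], which are separate results.

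The ingredients have classical origins.

- The matrix in Lemma 1 is of Macaulay type. Taking the lowest coefficient of a perturbed determinant is Canny's device [Ca].
- Perturbing a sum of squares belongs to the critical point method [Re, BPR]. A penalty by even powers is also used in [M, O].
- Finding rational roots by p-adic lifting is due to Loos [Lo].
- Theorem B combines Koiran's method [Koi] with Weinberger's count of irreducible factors [W], as [R01] does. Garg, Oliveira and Saxena [GOS] use related point counts for reducibility over ℂ.

In Theorem B, the gain over [R01] comes from needing only a lower bound on a set of roots, taken over a random interval of primes.

**Notation.** We write ‖g‖ for the sum of the absolute values of the coefficients of g. This norm is submultiplicative. Every complex root of a nonzero g ∈ ℤ[T] has absolute value at most ‖g‖ (Cauchy's bound).

## 2. Proof of Theorem A

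### 2.1 One determinant

Let d ≥ 1 bound the degrees of the f_j, and put

$$Q=f_1^2+\dots+f_m^2,\qquad e=2d-1.$$

Let 𝓜 be the set of monomials in x₁,…,x_n of degree at most ne. Its size S is at most (2nd)ⁿ.

Fix a coordinate i and two new variables ε and T. For each μ ∈ 𝓜 define

$$
R_\mu=\begin{cases}
\dfrac{\mu}{x_j^{e}}\,\bigl(\varepsilon x_j^{e}+\partial_jQ\bigr)&\text{if $j$ is the least index with } x_j^e\mid\mu,\\[2mm]
\mu\,(T-x_i)&\text{if there is no such index.}
\end{cases}
$$

Each R_μ has degree at most ne in x. In the first case this holds because deg ∂_jQ ≤ e. In the second it holds because deg μ ≤ n(e−1).

So the coefficients of the R_μ form a square matrix A(ε,T), with rows and columns indexed by 𝓜. It is an integer matrix plus a diagonal matrix, each of whose diagonal entries is ε or T. The part of det A of total degree S is the product of these diagonal entries. Hence det A ≠ 0, and we can write

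$$\det A=\varepsilon^k\Delta(\varepsilon,T),\qquad P_i(T):=\Delta(0,T)\neq0,$$

with Δ ∈ ℤ[ε,T].

**Lemma 1.** We have deg P_i ≤ S and ‖P_i‖ ≤ (2+2d‖Q‖)^S. If α is an isolated point of Z ∩ ℝⁿ, then P_i(α_i) = 0.

*Proof.* The degree bound is clear. The norm bound follows from ‖det A‖ ≤ ∏_μ ‖R_μ‖.

Choose a closed ball B centred at α that contains no other real root. For real ε > 0, let ξ_ε be a point at which

$$Q_\varepsilon=Q+\frac{\varepsilon}{2d}\sum_j x_j^{2d}$$

attains its minimum on B. As ε → 0,

$$0\le Q(\xi_\varepsilon)\le Q_\varepsilon(\xi_\varepsilon)\le Q_\varepsilon(\alpha)\longrightarrow 0 .$$

Since B is compact and α is the only zero of Q in B, it follows that ξ_ε → α.

For small ε the point ξ_ε is therefore interior to B, so all the derivatives ∂_jQ_ε = εx_j^e + ∂_jQ vanish there. Thus every R_μ vanishes at x = ξ_ε, T = ξ_{ε,i}.

This says that the vector (μ(ξ_ε))_{μ∈𝓜} lies in the kernel of A(ε, ξ_{ε,i}). The vector is nonzero, since its entry at μ = 1 is 1. Hence Δ(ε, ξ_{ε,i}) = 0. Now let ε → 0. ∎

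### 2.2 Rational roots in one variable

We use three standard facts. All circuits are Boolean, of bounded fan-in, and logspace-uniform.

- **(F1)** Iterated sums, iterated products, comparison, and division with remainder of integers have circuits of polynomial size and logarithmic depth [HAB].
- **(F2)** Integer determinants are in NC²: on inputs of length N they have circuits of size N^O(1) and depth O(log² N) [Co].
- **(F3)** An NC² function can be computed in work space O(log² N) [Bo].

**Lemma 2.** The rational roots of a nonzero, densely encoded P ∈ ℤ[T] can be listed in NC².

*Proof.* We may assume that P has degree D ≥ 1. Let c be its leading coefficient. The polynomial G(T) = c^(D−1)P(T/c) is monic with integer coefficients. So the rational roots of P are the numbers z/c, where z is an integer root of G.

Take N, polynomial in the input length, with D ≤ N and ‖G‖ ≤ 2^N. Let z be an integer root of G, of multiplicity j+1. Then |z| ≤ 2^N, and z is a simple root of the j-th derivative g of G. Moreover,

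$$0<|g'(z)|\le N^N\,2^N\,2^{N^2}\le 2^{3N^2}.$$

Hence one of the first 3N²+1 primes does not divide g′(z). By Chebyshev's estimate, these primes are at most N^O(1).

The algorithm tries in parallel every j < D, each of these primes p, and every pair (a,u) ∈ {0,…,p−1}². There are N^O(1) trials. Put K = ⌈log₂(N+2)⌉. Each trial performs K rounds of Newton's iteration modulo M = p^(2^K):

$$a\leftarrow a-u\,g(a),\qquad\text{then}\qquad u\leftarrow u\,\bigl(2-u\,g'(a)\bigr).$$

For a given root z, some trial starts with

$$a\equiv z,\qquad u\,g'(z)\equiv1\pmod q \tag{1}$$

for q = p. One round turns (1) into the same congruences modulo q². Indeed, Taylor's formula gives g(a) ≡ g′(z)(a−z) mod q². So the new values a₊ and u₊ satisfy, in turn,

$$a_+-z\equiv(a-z)\bigl(1-ug'(z)\bigr)\equiv0,\qquad 1-u_+g'(z)\equiv\bigl(1-ug'(z)\bigr)^2\equiv0\pmod{q^2}.$$

This trial ends with a ≡ z mod M. Since M ≥ 2^(N+2), the representative of a in (−M/2, M/2] is z itself.

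Take this representative in every trial, keep those that are roots of G, and remove duplicates. All numbers have N^O(1) bits. There are O(log N) rounds, each of depth O(log N) by (F1). ∎

### 2.3 The algorithm

1. Compute P₁,…,P_n.
2. List the rational roots of each P_i.
3. Substitute each of the at most Sⁿ resulting tuples into F, and output those that are roots. If only integer roots are wanted, also test whether each denominator divides its numerator.

By Lemma 1, every rational root that is isolated in Z ∩ ℝⁿ is among the tuples. By step 3, only roots are output.

For the complexity, put W = L + Sⁿ. Step 1 needs one integer determinant for each i. To see this, take a power of two b > 2(2+2d‖Q‖)^S and substitute T = b, ε = b^(S+1). The coefficients of det A are the balanced base-b digits of the result. Step 2 is Lemma 2. Step 3, after clearing denominators, is integer arithmetic done on all tuples in parallel.

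Thus, given the matrices and the dense coefficient lists of the f_j, the algorithm is a circuit of size W^O(1) and depth O(log² W). Any bit of these data can be recomputed from F in polynomial time when needed. Since log W = L^O(1), fact (F3) gives polynomial space.

For fixed n and dense input, W = L^O(1), and the matrices are computed by (F1). The whole algorithm is then in NC². This proves Theorem A. ∎

## 3. Proof of Theorem B

From now on Z is finite, and r is its number of Galois orbits. Write N_F(p) for the number of roots of F in 𝔽_pⁿ. We show that N_F(p) has average r over suitable primes. Merlin then proves that this average exceeds 1.

Call a quantity *exponential* if it is at most 2^(L^C) for an absolute constant C. Call an integer polynomial *tame* if it has L^O(1) variables, and its degree and the bit lengths of its coefficients are exponential.

We use three published results, all standard in Koiran's method.

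- **Effective Nullstellensatz** [Kol]. Suppose that polynomials g_j of degree at most δ in v ≥ 2 variables have no common complex zero. Then Σ u_j g_j = 1 for some polynomials u_j of degree at most max(3,δ)^v.

- **Prime ideal theorem under GRH** [LO; Se, Théorème 4]. Let K be a number field of discriminant d_K, and let π_K(x) count its prime ideals of norm at most x. For x ≥ 2, with an absolute implied constant,
$$\pi_K(x)=\operatorname{Li}(x)+O\bigl(\sqrt x\,(\log|d_K|+[K:\mathbb Q]\log x)\bigr).$$

- **Set lower bound protocol** [GS]. Let X be a set of polynomial-length strings with polynomial-time membership, and let t be a positive integer given in binary. A two-message Arthur–Merlin protocol accepts if |X| ≥ 2t and rejects if |X| ≤ t, with error at most 1/10.

### 3.1 Counting roots modulo primes

**Lemma 3.** Let g, g₁,…,g_s be tame, with s = L^O(1). Suppose that g vanishes at every common complex zero of g₁,…,g_s. Then the same holds over 𝔽_p for all but exponentially many primes p.

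*Proof.* With a new variable y, put g₀ = 1−yg. Then g₀,…,g_s have no common complex zero. So Σ u_j g_j = 1 for some u_j of exponential degree.

This is a solvable linear system in the coefficients of the u_j. Its size is exponential, and its entries are integers of exponential bit length. By Cramer's rule it has a rational solution whose common denominator has exponential bit length.

That denominator has at most exponentially many prime factors. Modulo any other prime, the identity excludes a point with g₁ = … = g_s = 0 and g ≠ 0. ∎

**Lemma 4.** There is a tame, monic, squarefree h ∈ ℤ[T] with exactly r irreducible factors such that N_F(p) = N_h(p) for all but exponentially many primes p.

*Proof.* If Z is empty, take h = 1 and apply Lemma 3 with g = 1.

Otherwise, split the variables and equations into real and imaginary parts. This gives a tame system in 2n variables with finitely many real roots. Lemma 1 supplies 2n nonzero tame polynomials vanishing, respectively, at Re α_i and Im α_i for all α ∈ Z. Let c be the product of their leading coefficients. It follows that:

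- D = |Z| is exponential;
- every cα_i is an algebraic integer;
- log|c| and every log(1+|α_i|) are exponential.

Choose a positive integer s ≤ nD² such that ℓ(x) = c Σ_i s^(i−1)x_i is injective on Z. This is possible because each pair of points excludes at most n−1 values of s. Following Kronecker, put

$$h(T)=\prod_{\alpha\in Z}\bigl(T-\ell(\alpha)\bigr),\qquad w_i(T)=\sum_{\alpha\in Z}c\,\alpha_i\prod_{\beta\in Z\setminus\{\alpha\}}\bigl(T-\ell(\beta)\bigr).$$

Their coefficients are Galois-invariant algebraic integers, so they lie in ℤ. The bounds above show that h and the w_i are tame. The polynomial h is squarefree, and its irreducible factors correspond to the orbits on Z.

For α ∈ Z we have w_i(ℓ(α)) = cα_i h′(ℓ(α)). Therefore the following two systems in (x,T) have the same complex solutions:

$$\text{(I)}\quad F(x)=0,\ \ T=\ell(x);\qquad\qquad\text{(II)}\quad h(T)=0,\ \ c\,h'(T)\,x_i=w_i(T)\ \ (1\le i\le n).$$

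Also, h and ch′ have no common complex zero. By polynomially many applications of Lemma 3, both statements remain true over 𝔽_p for all but exponentially many p. For each remaining prime, (I) has N_F(p) solutions and (II) has N_h(p). ∎

**Lemma 5** (after Weinberger). Under GRH there is an exponential E such that, for all x ≥ 2,

$$\Bigl|\sum_{p\le x}N_h(p)-r\operatorname{Li}(x)\Bigr|\le E\sqrt x\,\log x .$$

*Proof.* The case h = 1 is trivial. Otherwise, let K₁,…,K_r be the fields defined by the irreducible factors of h. Their degrees sum to D. Their discriminants divide disc h, which has exponential bit length.

If p ∤ disc h, then by Dedekind's factorization theorem N_h(p) is the total number of prime ideals of norm p in these fields. At most log₂|disc h| primes divide disc h, and each causes a discrepancy of at most D. A prime ideal whose norm is at most x and is not prime lies over some p ≤ √x. There are at most D√x such ideals in all.

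Now sum the prime ideal theorem over K₁,…,K_r. ∎

### 3.2 The protocol

Take E = 2^(L^C), with C a sufficiently large absolute constant. Then Lemma 5 holds, and Lemma 4 has at most E exceptional primes. The polynomial h is used only in the analysis and is never computed.

Arthur chooses j uniformly from {E²,…,2E²−1}. This determines

$$I=\bigl(jE^8,\,(j+1)E^8\bigr],\qquad X=\{(p,a):\ p\in I\text{ prime},\ a\in\mathbb F_p^n,\ F(a)=0\}.$$

Elements of X have polynomial length. Membership is decidable in polynomial time, by primality testing [AKS] and repeated squaring modulo p.

The E² possible intervals are disjoint. Hence, with probability at least 1−1/E, the interval I contains no exceptional prime. This step matters because one exceptional prime could contribute as many as pⁿ roots.

Suppose I contains no exceptional prime. Since I ⊂ [E¹⁰, 2E¹⁰], Lemma 5 at its two endpoints gives

$$|X|=r\int_I\frac{dy}{\log y}+O(E^6\log E).$$

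Put λ = E⁸/log(E¹⁰). For C large, the integral lies between 0.99λ and λ, and the error term is at most 0.01λ in absolute value. Therefore

$$r\ge2\ \Longrightarrow\ |X|\ge1.97\lambda,\qquad\qquad r\le1\ \Longrightarrow\ |X|\le1.01\lambda .$$

Arthur computes an integer t between 1.1λ² and 1.9λ². In the first case |X×X| ≥ 2t, and in the second |X×X| ≤ t. He runs the set lower bound protocol on X×X, sending j together with that protocol's random bits.

There are two messages, and the error is at most 1/10 + 1/E < 1/3. This proves (a).

Hypothesis (H) says that F has a rational root exactly when r ≥ 2. This proves (b).

For (c), the weaker hypothesis says that r ≥ 2 implies a rational root. If r ≤ 1, there is a rational root exactly when |Z| = 1, since rational points are precisely the orbits of size one. So F has a rational root if and only if r ≥ 2 or |Z| = 1. Finally:

- |Z| ≥ 1 if and only if Z × {0,1} has at least two orbits;
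- |Z| ≥ 2 if and only if Z × Z has at least two orbits, because the diagonal and its complement are both invariant.

Both sets are finite and are defined by systems of size L^O(1). The three queries concern Z, Z × {0,1} and Z × Z. ∎

## 4. The unrestricted form of assertion (2)

The protocol in [R98] rests on Main Theorem 2 of that paper. That theorem claims that the average number of roots modulo p tends to the number of rational roots. In fact, the average number of distinct roots tends to the number of orbits, as [R01] points out.

The classical Grunwald–Wang example shows that no other use of root counts alone can repair the argument.

**Proposition.** The polynomials x⁸−1 and x⁸−16 have the same number of roots in every finite field. The first has two rational roots and the second has none.

*Proof.* In characteristic 2, each has a single root, of multiplicity 8. In odd characteristic, at least one of 2, −2, −1 is a square. Since

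$$16=(\sqrt2)^8=(\sqrt{-2})^8=(1+\sqrt{-1})^8,$$

the field contains an element b with b⁸ = 16. Multiplication by b is a bijection between the two sets of roots. The statement about rational roots is clear. ∎

In particular, the protocol of [R98] finds a root of x⁸−16 modulo every prime it examines. A proof of the unrestricted assertion (2) would need information about F beyond its root counts over finite fields. The example refutes the original argument but not the assertion itself, which I leave open.
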